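\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Large fundamental groups and aspherical K\"ahler forms]
{Large fundamental groups, aspherical K\"ahler forms, and ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Does a compact K\"ahler manifold with large fundamental group carry a K\"ahler form that vanishes on all spherical homology classes? We answer this question of Di Cerbo, Dranishnikov, and Jauhari in the negative. The counterexample is a projective surface containing an elliptic curve whose fundamental group has infinite cyclic image. Turning from manifolds to groups, we construct a projective, symplectically aspherical group $\Gamma$ such that no compact K\"ahler manifold with fundamental group commensurable to $\Gamma$ has an aspherical K\"ahler form, or even large fundamental group. Both examples come from covers of ball quotients branched along crossing totally geodesic curves.
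\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

\subsection{Aspherical forms and large fundamental groups}
A closed $2$-form on a manifold $Z$ is \emph{aspherical} if it vanishes on the image of the Hurewicz map $\pi_2(Z)\to H_2(Z,\Z)$. A compact K\"ahler manifold has \emph{large fundamental group}, in the sense of Koll\'ar \cite{Ko}, if its universal cover contains no compact analytic subset of positive dimension. Equivalently, for each irreducible subvariety of positive dimension, the fundamental group of the normalization has infinite image in $\pi_1(Z)$.

An aspherical K\"ahler form is exact on the universal cover. By Stokes' theorem, its existence forces the fundamental group to be large. At the end of \cite[\S3]{DDJ}, Di Cerbo, Dranishnikov, and Jauhari ask about the converse: \emph{if $Z$ has large fundamental group and non-zero real spherical homology, is there an aspherical K\"ahler form compatible with its complex structure?} Our first result answers this question.

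\begin{theorem}
\label{thm:large}
There is a smooth projective surface $Z$ with large fundamental group, and a smooth elliptic curve $E\subset Z$ whose homology class is spherical. In particular, no K\"ahler form on $Z$ is aspherical.
\end{theorem}

Products with abelian varieties give examples in all higher dimensions.

\subsection{Elliptic curves with cyclic image}
The main step toward Theorem \ref{thm:large} is the following.

\begin{theorem}
\label{thm:cyclic}
There is a smooth projective surface $X$, and a smooth elliptic curve $E\subset X$, such that the image of $\pi_1(E)\to\pi_1(X)$ is infinite cyclic.
\end{theorem}

This cyclic group is invisible in the rational homology of $X$ and of its finite covers, since a Hodge substructure of $H^1(E,\Q)$ cannot have rank one. We detect it in an infinite cover instead, using dihedral representations of line arrangement groups in the ball.

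\subsection{The realizability problem}
A group is \emph{symplectically aspherical} if it is the fundamental group of a closed manifold with an aspherical symplectic form; see Gompf \cite{Go} and Ib\'a\~nez--K\c{e}dra--Rudyak--Tralle \cite{IKRT}. The realizability problem of \cite[\S4]{DDJ} concerns the fundamental groups of projective manifolds with an aspherical K\"ahler form, and is solved there for free abelian groups.

Any such group is both projective and symplectically aspherical. It is noted in \cite{DDJ} that neither condition suffices alone. We show that they do not suffice together, even up to finite index.

\begin{theorem}
\label{thm:group}
There is a torsion-free group $\Gamma$ with the following properties.
\begin{enumerate}
\item\label{g1} $\Gamma$ is the fundamental group of a smooth projective surface.
\item\label{g2} $\Gamma$ is the fundamental group of a closed $4$-manifold with an aspherical symplectic form.
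\item\label{g3} If $Z$ is a compact K\"ahler manifold, of any dimension, and $\pi_1(Z)$ is commensurable to $\Gamma$, then $Z$ does not have large fundamental group.
\end{enumerate}
\end{theorem}

\begin{corollary}
No manifold $Z$ as in \eqref{g3} has an aspherical K\"ahler form, has a Stein universal cover, or is K\"ahler hyperbolic in the sense of Gromov \cite{Gr}.
\end{corollary}

Indeed, each of these three properties implies largeness.

\subsection{Branched covers of ball quotients}
Negatively curved K\"ahler metrics on branched covers go back to Mostow and Siu \cite{MS}. Zheng \cite{Zh} treated smooth totally geodesic branch divisors in general, and Deraux \cite{De} constructed a three-dimensional example. Orthogonal hyperplane arrangements in the ball were studied by Allcock, Carlson, and Toledo \cite{ACT}. The covers we need exist by a theorem of Stover and Toledo \cite{ST}.

We let the branch curves cross, and use the exceptional curves over the resulting singular points. The idea of killing loops on a curve, while trying to keep the image of its fundamental group infinite, appears in work of Bogomolov and Katzarkov \cite{BK} on the Shafarevich conjecture.

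\subsection{Organization of the paper}
Section \ref{sect:arith} contains the arithmetic input. In Section \ref{sect:dihedral} we build the dihedral representations, and in Section \ref{sect:elliptic} we deduce Theorems \ref{thm:cyclic} and \ref{thm:large}. Section \ref{sect:metric} constructs a negatively curved K\"ahler threefold. Its fundamental group is the group $\Gamma$ of Theorem \ref{thm:group}, which is proved in Section \ref{sect:group}.

\section{Arithmetic arrangements in the ball}
\label{sect:arith}

\subsection{A Hermitian form}
Set $\epsilon=e^{2\pi i/3}$, and let $\OO$ be the ring of integers of $K=\Q(\sqrt2,\epsilon)\subset\C$. On $K^3$, consider the form
\[
h(x,y)=x_1\bar y_1+x_2\bar y_2-\sqrt2\,x_3\bar y_3 .
\]
It becomes positive definite under an embedding $\sigma\colon K\to \C$ with $\sigma(\sqrt2)=-\sqrt2$. Hence it is anisotropic over $K$.

We identify the space of negative lines in $\C^3$ with the unit ball $\B^2$, using the coordinates $z_i=2^{-1/4}x_i/x_3$. The distance is normalized by $\tanh d(0,z)=|z|$. A positive vector $v$ defines a \emph{line} $\ell_v\subset\B^2$, with equation $h(x,v)=0$. For two distinct lines, put
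\[
c=|h(v,v')|\big/\sqrt{h(v,v)h(v',v')}.
\]
The lines meet if $c<1$, have a common boundary point if $c=1$, and lie at distance $\cosh^{-1}c$ if $c>1$. By anisotropy, the case $c=1$ does not occur for $v,v'\in K^3$.

\subsection{Separating orbits}
The next lemma is a standard congruence argument.

\begin{lemma}
\label{lem:sep}
Let $v_1,\dots,v_m\in\OO^3$ be positive vectors, and let $R>0$. There is a torsion-free principal congruence subgroup $\Lambda\subset\SU(h,\OO)$ such that, for all $v\in\Lambda v_i$ and $v'\in\Lambda v_j$,
\[
h(v,v')=h(v_i,v_j)\quad\text{or}\quad |h(v,v')|>R .
\]
If $i=j$, the first alternative implies $v=v'$.
\end{lemma}

\begin{proof}
Take the subgroup of level $N\ge3$. The difference $e=h(v,v')-h(v_i,v_j)$ lies in $N\OO$. By the Cauchy--Schwarz inequality, $|\sigma(e)|\le C$, with $C$ independent of $N$. If $e\neq0$, then $N^4\le N_{K/\Q}(e)=|e|^2|\sigma(e)|^2$, so $|e|\ge N^2/C$. It remains to take $N$ large.

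If $i=j$ and $e=0$, then $h(v-v',v-v')=0$, whence $v=v'$.
\end{proof}

The quotient $\Lambda\backslash\B^2$ is a smooth projective surface. Suppose the $v_i$ are pairwise non-proportional and $R>2\max h(v_i,v_i)$. Then distinct vectors of $\bigcup\Lambda v_i$ define distinct lines, and the lines from a single orbit are a definite distance apart. Thus each orbit defines a smooth, compact, totally geodesic curve $C_i\subset\Lambda\backslash\B^2$.

\subsection{Cyclic covers}
We use the following case of the results of \cite[\S5]{ST}.

\begin{theorem}[Stover--Toledo \cite{ST}]
\label{thm:st}
Let $\Lambda$ be a torsion-free congruence subgroup of $\SU(h,\OO)$, let $C\subset\Lambda\backslash\B^2$ be a smooth totally geodesic complex curve, and let $k\ge2$. There is a finite unramified cover $S\to\Lambda\backslash\B^2$ such that the class of the preimage of $C$ is divisible by $k$ in $H^2(S,\Z)$.
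\end{theorem}

The conclusion persists in further covers, so finitely many pairs $(C,k)$ can be treated at once. Passing to $S$ does not change the arrangement of lines in $\B^2$. Recall also that, by the Kummer sequence, a reduced divisor on a complex manifold whose class is divisible by $k$ is the branch locus of a cyclic $k$-fold cover.

\section{Dihedral representations}
\label{sect:dihedral}

\subsection{Five lines}
\label{subsec:five}
Let $r=2^{-3/4}$, and let $\A_0$ consist of the lines
\begin{gather*}
\ell_1=\{z_2=0\},\qquad \ell_2=\{z_2=z_1\},\qquad \ell_3=\{z_2=2z_1\},\\
\ell_4=\{z_1=0\},\qquad \ell_5=\{z_1=r\}.
\end{gather*}
They are defined by vectors $v_i\in\Z^3$; for instance, $v_5=(2,0,1)$. The first four pass through the origin, which we call $o$. The fifth meets $\ell_1$ and $\ell_2$, and misses $\ell_3$ and $\ell_4$. The lines $\ell_1,\ell_2,\ell_5$ contain the sides of the real triangle
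\[
\Delta=\{(z_1,z_2)\in\R^2\mid 0\le z_2\le z_1\le r\}\subset\B^2 .
\]
Fix $r_0$ such that $\Delta$ lies in the open ball of radius $r_0$ about $o$.

Let $L>r_0$ be a constant, to be specified below. Apply Lemma \ref{lem:sep} with $R>2\cosh(2L)\max h(v_i,v_i)$, and set $\A=\Lambda\cdot\A_0$. We use the same symbol for an arrangement and for the union of its lines.

\begin{lemma}
\label{lem:local}
For each $p\in\B^2$, there is $g\in\PU(2,1)$ such that all lines of $\A$ at distance less than $L$ from $p$ belong to $g\A_0$. In particular, the lines of $\A$ not in $\A_0$ are at distance at least $L$ from $o$.
\end{lemma}

\begin{proof}
Any two such lines are less than $2L$ apart. By Lemma \ref{lem:sep}, their defining vectors lie in distinct orbits $\Lambda v_i$, and have the same Gram matrix as the corresponding $v_i$. Since $h$ is anisotropic, the two families satisfy the same linear relations over $K$. Witt's extension theorem now gives $g$. For the last assertion, note that the five lines of $\A_0$ are already within distance $L$ of $o$.
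\end{proof}

\subsection{Caps}
For $0<\eta<1$, consider the convex set
\[
\Omega_\eta=\{z\in\B^2\mid \re z_1>1-\eta\}.
\]
Choose $T(\eta)>0$ with $3\sech T(\eta)<\eta$.

\begin{lemma}
\label{lem:cap}
Let $q\in\B^2$ lie on the positive real $z_1$-axis. If a line $\ell$ satisfies $d(q,\ell)\le d(q,0)$ and $d(0,\ell)\ge T(\eta)$, then $\ell\subset\Omega_\eta$.
\end{lemma}

\begin{proof}
The closed ball about $q$ of radius $d(q,0)$ lies in the horoball $|1-z_1|^2\le1-|z|^2$. So $\ell$ has a point with $|1-z_1|\le\sech T(\eta)$. On the other hand, $\ell$ is a Euclidean disk of radius at most $\sech T(\eta)$.
\end{proof}

We can now fix $L$. The lines of $\A_0$ have pairwise disjoint boundary circles. Hence the set
\[
G=\{g\in\PU(2,1)\mid \text{$d(0,\ell)\le T(1/4)$ for at least two lines $\ell\in g\A_0$}\}
\]
is compact. There is $\eta_1\in(0,1/4]$ such that, for all $g\in G$, the cap $\Omega_{2\eta_1}$ meets at most one line of $g\A_0$. Otherwise, passing to a limit, we would find two lines of some $g\A_0$ sharing the boundary point $(1,0)$.

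Neither $G$ nor $\eta_1$ depends on $L$. We take $L>\max\{r_0,T(1/4),T(\eta_1)\}$, and so large that $\Omega_{\eta_1}$ contains the ball of radius $r_0$ about any point $q$ of the positive real $z_1$-axis with $d(0,q)\ge L$.

\subsection{Extending representations}
Let $D_\infty=\langle s,t\mid s^2=t^2=1\rangle$. Let $\A'$ be a finite arrangement with $\A_0\subset\A'\subset\A$. The \emph{local group} at $x\in \B^2$ is the fundamental group of the complement of $\A'$ in a small ball about $x$. We call a homomorphism $\rho\colon\pi_1(\B^2\setminus\A')\to D_\infty$ \emph{adapted} if:
\begin{itemize}
\item it sends each meridian to an element of order two;
\item the local group at each point $x\ne o$ has image of order at most two;
\item the local group at $o$ has infinite image, and the Hopf circle about $o$ lies in the kernel.
\end{itemize}

\begin{prop}
\label{prop:dihedral}
Each such arrangement $\A'$ admits an adapted homomorphism.
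\end{prop}

\begin{proof}
We argue by induction on the number of lines.

\subsubsection*{Step 1}
Suppose $\A'=\A_0$. Let $m=z_2/z_1\in\C\cup\{\infty\}$, and cover $\B^2\setminus\A_0$ by its connected open subsets $U_1=\{|m|<2\}$ and $U_2=\{|m|>3/2\}$. Send a loop in $U_1$ to $s^a$, and a loop in $U_2$ to $t^b$, where $a$ and $b$ are the winding numbers of
\[
z_2(z_2-z_1)(z_1-r)\quad\text{and}\quad z_1(z_2-2z_1),
\]
respectively. On the connected set $U_1\cap U_2$, these functions equal $z_2^2(1-1/m)(z_1-r)$ and $z_1^2(m-2)$. Both have square roots there, since $3/2<|m|<2$ and $|z_1|<r$. So both homomorphisms are trivial on the overlap, and they glue by van Kampen's theorem.

The lines $\ell_1,\ell_2,\ell_5$ have $|m|<3/2$, while $\ell_3,\ell_4$ have $|m|\ge2$. This gives the first two conditions. The image of the local group at $o$ contains $s$ and $t$, and a Hopf circle can be chosen in the overlap. This gives the third.

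\subsubsection*{Step 2}
Now suppose $\A'\neq\A_0$. Choose $\ell\in\A'$ at maximal distance from $o$, and let $p\in\ell$ be the point nearest to $o$. Then $d(o,p)\ge L$. Move the whole picture by an isometry, so that $p=0$ and $o$ lies on the positive real $z_1$-axis. In these coordinates, $\ell=\{z_1=0\}$.

We claim that, for some $\eta\in\{1/4,\eta_1\}$, all lines of $\A'$ but at most one are either contained in $\Omega_\eta$ or disjoint from $\Omega_{2\eta}$.

If the lines of $\A'$ other than $\ell$ are at distance at least $T(1/4)$ from $0$, they lie in $\Omega_{1/4}$ by Lemma \ref{lem:cap}, and we take $\eta=1/4$. Otherwise, the element $g$ given by Lemma \ref{lem:local} at the point $0$ belongs to $G$. At most one line of $g\A_0$ then meets $\Omega_{2\eta_1}$. The lines of $\A'$ outside $g\A_0$ are at distance at least $L$ from $0$, so they lie in $\Omega_{\eta_1}$. The claim follows, with $\eta=\eta_1$.

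\subsubsection*{Step 3}
Cover $\B^2$ by the convex open sets $V_1=\Omega_{2\eta}$ and $V_2=\{\re z_1<1-\eta\}$. Let $\A''$ consist of the lines of $\A'$ meeting $V_1$. It omits $\ell$, and it contains $\A_0$, because $V_1$ contains the ball of radius $r_0$ about $o$. By induction, $\A''$ has an adapted homomorphism. Let $\rho_1$ be its restriction to $V_1\setminus\A''=V_1\setminus\A'$.

By Step 2, the convex set $V_1\cap V_2$ meets at most one line of $\A'$. The fundamental group of $(V_1\cap V_2)\setminus\A'$ is therefore trivial, or generated by a meridian. Let $s'$ be the image of that meridian under $\rho_1$, or $s'=s$ if there is none. Define $\rho_2$ on $V_2\setminus\A'$ by sending a loop to $(s')^a$, where $a$ is its total linking number with $\A'$.

The two homomorphisms agree on the overlap, and so they glue. The result is adapted: the conditions hold at points of $V_1$, including $o$, by induction, and at points of $V_2$ by construction.
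\end{proof}

\section{Spherical elliptic curves}
\label{sect:elliptic}

\subsection{A double cover}
By Theorem \ref{thm:st}, there is a finite cover $S$ of $\Lambda\backslash\B^2$ on which the curve $D$ defined by $\A$ has even class. By Lemma \ref{lem:local}, the singularities of $D$ are ordinary points of multiplicity at most four.

Blow up the fourfold points. The strict transform of $D$ still has even class; let $X'$ be a double cover branched along it. This surface has only singularities of types $A_1$ and $D_4$. Its minimal resolution $X\to X'$ thus induces an isomorphism on $\pi_1$.

Let $E$ be the fiber of $X\to S$ over the image of $o$. It is the double cover of the line of slopes $m$, branched at $0,1,2,\infty$, and so it is a smooth elliptic curve.

\subsection{Proof of Theorem \ref{thm:cyclic}}
It is enough to establish two lemmas.

\begin{lemma}
\label{lem:disk}
Some non-separating simple closed curve $\alpha\subset E$ is null-homotopic in $X$.
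\end{lemma}

\begin{proof}
Let $\alpha$ be the preimage of the segment $0\le m\le1$. After blowing up $o$, the triangle $\Delta$ becomes the rectangle $0\le z_1\le r$, $0\le m\le1$. One side lies on the exceptional curve. The other three lie in the branch locus, which meets the rectangle nowhere else, since $L>r_0$.

The pull-back of the double cover to this rectangle consists of two copies of it, glued along three sides. This is a disk with boundary $\alpha$. Hence $\alpha$ is trivial in $\pi_1(X')=\pi_1(X)$.
\end{proof}

\begin{lemma}
The image of $\pi_1(E)$ in $\pi_1(X)$ is infinite.
\end{lemma}

\begin{proof}
View $E$ as the fiber over $o$ in the unramified cover $\widehat X=X\times_S\B^2$ of $X$. Suppose the image is finite. Then a finite-index subgroup of $\pi_1(E)$ dies in $\pi_1(\widehat X)$. Being finitely generated, it already dies in $\pi_1(\widehat X_B)$, where $\widehat X_B$ is the part of $\widehat X$ over some ball $B$ about $o$ of finite radius greater than $r_0$.

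Let $\A'$ be the finite set of lines of $\A$ meeting $B$, and let $\rho$ be given by Proposition \ref{prop:dihedral}. Let $U\subset\widehat X_B$ be the preimage of $B\setminus\A'$. Then $\pi_1(U)$ is the subgroup of $\pi_1(B\setminus\A')$ formed by the loops of even total linking number. Since $\rho$ sends meridians to reflections, it restricts to a homomorphism
\[
\psi\colon\pi_1(U)\to\langle st\rangle\cong\Z .
\]

The complement of $U$ is a divisor in the smooth surface $\widehat X_B$. A meridian of $E$ projects to a Hopf circle about $o$, so $\psi$ kills it. A meridian of any other component projects into the local group at a point $x\ne o$. Its image under $\psi$ has finite order, and hence is trivial. Therefore $\psi$ factors through $\pi_1(\widehat X_B)$.

The preimage of a small ball about $o$ deformation retracts onto $E$. The local group at $o$ has infinite image under $\rho$, and so does its subgroup of even loops. Thus $\psi$ is non-zero on $\pi_1(E)$, a contradiction.
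\end{proof}

\subsection{Proof of Theorem \ref{thm:large}}
\label{subsec:slice}
Let $A$ be an elliptic curve. Identify $E$ with $E\times\{0\}\subset X\times A$, and let $\mathcal I$ be its ideal sheaf. Choose a very ample line bundle $\mathcal L$ such that $\mathcal I\otimes\mathcal L$ is globally generated, and its sections separate points outside $E$. Let $Z$ be the zero locus of a general section.

By Bertini's theorem, $Z$ is smooth outside $E$. It is smooth along $E$ as well, since a general section of the globally generated rank two bundle $(\mathcal I/\mathcal I^2)\otimes\mathcal L$ on a curve has no zeros. By the Lefschetz theorem, $\pi_1(Z)=\pi_1(X)\times\pi_1(A)$.

The irreducible curves contracted by $X\times A\to S\times A$ are the curves $F\times\{a\}$, where $F$ runs through the finitely many irreducible curves contracted by $X\to S$. If $F\neq E$, then $F$ is disjoint from $E$. Containing $F\times\{a\}$ then imposes at least two linear conditions on a section. Since $a$ moves in a curve, a general $Z$ contains no such curve.

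Now let $C\subset Z$ be an irreducible curve. If $C=E\times\{a\}$, its fundamental group has infinite image, by Theorem \ref{thm:cyclic}. Otherwise $C$ maps non-trivially to $S\times A$, whose universal cover $\B^2\times\C$ contains no compact curves. Again, the fundamental group of the normalization of $C$ has infinite image. Since $\pi_1(Z)$ is infinite, $Z$ has large fundamental group.

Finally, the loop $\alpha$ of Lemma \ref{lem:disk} is null-homotopic in $Z$. The inclusion of $E$ thus extends to $E\cup_\alpha D^2\simeq S^2\vee S^1$, and so $[E]$ is spherical. Every K\"ahler form has positive integral over $E$, which completes the proof. \qed

\section{A negatively curved threefold}
\label{sect:metric}

\subsection{An orthogonal arrangement}
\label{subsec:orth}
We now start afresh, with the vectors $v_j=(\epsilon^j,\epsilon^{2j},0)$, for $j=1,2,3$. They satisfy $h(v_j,v_j)=2$, and $h(v_i,v_j)=-1$ for $i\ne j$. Let $\Lambda$ be given by Lemma \ref{lem:sep}, with $R=7$.

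Extend $h$ to $\C^3\oplus\C e$, where $e$ is a unit vector orthogonal to $\C^3$ and fixed by $\Lambda$. Then $\B^2$ is the hyperplane $e^\perp$ in the ball $\B^3$. For $v\in\Lambda v_j$, let $H_v\subset\B^3$ be the hyperplane with unit normal $n_v=(v+e)/\sqrt3$. We say it has \emph{type} $j$. Note that $H_v\cap\B^2=\ell_v$, and
\[
h(n_v,n_{v'})=(h(v,v')+1)/3 .
\]
Hence two distinct hyperplanes of this family are either orthogonal and of different types, or more than $\cosh^{-1}2$ apart.

If $H_v$ and $H_{v'}$ are orthogonal, then $h(v,v')=-1$, so $\ell_v$ meets $\ell_{v'}$. If $H_v,H_{v'},H_{v''}$ are mutually orthogonal, then $v+v'+v''$ is isotropic, and hence zero. In that case,
\begin{equation}
\label{eq:sum}
n_v+n_{v'}+n_{v''}=\sqrt3\,e .
\end{equation}
It follows that \emph{each non-empty intersection of hyperplanes $H_v$ meets $\B^2$}.

Set $(k_1,k_2,k_3)=(2,3,7)$. By Theorem \ref{thm:st}, there is a finite-index subgroup $\Lambda'\subset\Lambda$ such that the curve of type $j$ on $S=\Lambda'\backslash\B^2$ has class divisible by $k_j$, for each $j$.

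The manifold $M=\Lambda'\backslash\B^3$ is a disk bundle over $S$. The hyperplanes of type $j$ define a smooth divisor $D_j\subset M$, transverse to $S$, and so its class is also divisible by $k_j$. Let
\[
\pi\colon W\to M
\]
be the fiber product of cyclic covers of degrees $k_j$ branched along $D_j$. The threefold $W$ is smooth, since the $D_j$ cross normally. It is connected, since the image of the origin lies on all three divisors and has a single preimage.

\subsection{Curvature}
We use the sign convention in which the ball has $R_{1\bar11\bar1}<0$. A K\"ahler metric has \emph{negative curvature operator} if $\sum R_{i\bar jk\bar l}\,\xi^{ij}\xi^{kl}<0$ for all non-zero Hermitian matrices $\xi$. This implies strong negativity in the sense of Siu \cite{Si}, and hence negative sectional curvature.

\begin{prop}
\label{prop:metric}
The manifold $W$ has a complete K\"ahler metric with negative curvature operator, whose sectional curvature lies between two negative constants.
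\end{prop}

For a smooth branch divisor in a compact ball quotient, the corresponding statement is Zheng's theorem \cite{Zh}. To deal with the crossings, we compute in moment coordinates, as in \cite{Ab}.

\begin{proof}
Let $\delta>0$ be small. All constants implicit in $O(\cdot)$ are absolute.

\subsubsection*{Step 1}
We first define three functions of one variable. For $k\in\{2,3,7\}$, round off the corner of $\max\{x,(x+\delta/2)/k\}$ to get a smooth convex function $\theta$ on $[-\delta/2,\infty)$, unchanged near $-\delta/2$ and for $x\ge\delta$. Thus
\[
1/7\le\theta'\le1,\qquad \theta''\ge0,\qquad 0\le\theta(x)-x\le\delta/2 .
\]
Define $\mu$ and $\kappa$ on $(0,\infty)$ by
\[
y\mu'(y)=\theta(\mu(y)),\qquad y\kappa'(y)=\mu(y),\qquad \mu(y)=\kappa(y)=y\ \text{ for } y\ge\delta .
\]
Then $\mu(y)-y$ and $\theta(\mu(y))-y$ are $O(\delta)$. For small $y$, we have $\mu(y)=-\delta/2+cy^{1/k}$, with $c>0$. For $k=1$, let $\theta$, $\mu$, and $\kappa$ be the identity.

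\subsubsection*{Step 2}
Next, we define the potential. For a negative vector $z$ lying on none of the hyperplanes, put $y_v=e^\lambda|h(z,n_v)|^2$ and
\[
\Phi(z,\lambda)=\lambda+e^\lambda h(z,z)+\sum_v\big(\kappa_v(y_v)-y_v\big),
\]
where $\kappa_v$ corresponds to the branching order along $H_v$. We restrict $\lambda$ to the interval on which $\nu=-e^\lambda h(z,z)$ lies in $[1/2,2]$.

We have $y_v=\nu\sinh^2d(z,H_v)$. So only hyperplanes very close to $z$ contribute to the sum, and there are at most three of them. Hence $\partial_\lambda\Phi=1-\nu+O(\delta)$ and $\partial_\lambda^2\Phi=-\nu+O(\delta)$. It follows that $\Phi(z,\cdot)$ has a unique critical point, which is non-degenerate. Let $\phi(z)$ be the critical value.

Since $\phi(cz)=\phi(z)-\log|c|^2$, the form $i\partial\bar\partial\phi$ descends to the complement of the hyperplanes in $\B^3$. It is $\Lambda$-invariant, and so it defines a closed form on $W$, away from the ramification locus.

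\subsubsection*{Step 3}
We now pass to local models. Given $p\in\B^3$, the hyperplanes with $\sinh^2d(p,H_v)\le3\delta$ are mutually orthogonal. Place the origin at the point of their intersection nearest to $p$, and make them coordinate hyperplanes. For the rest of this proof, let $k_j$ denote the corresponding branching order for these coordinates, and set $k_j=1$ for the others. Then $p$ lies in the interior of the compact polydisk $|z_j|^2\le4\delta$, and near $p$,
\[
\Phi=\lambda-e^\lambda+\sum_{j=1}^3\kappa_j(e^\lambda|z_j|^2).
\]
There are finitely many such models, and we study each on the whole polydisk.

Put $t_j=\log|z_j|^2$ and $x_j=\partial\phi/\partial t_j=\mu_j(e^{\lambda+t_j})$, and write $\theta_j$ for $\theta_j(x_j)$. The critical point equation reads $e^\lambda=1+\sum x_j$. Combining it with $dx_j=\theta_j\,(d\lambda+dt_j)$, we find
\begin{equation}
\label{eq:hess}
g_{jl}:=\frac{\partial^2\phi}{\partial t_j\partial t_l}=\delta_{jl}\theta_j+P\theta_j\theta_l,
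\qquad P=\Big(1+\sum_j(x_j-\theta_j)\Big)^{-1}.
\end{equation}
Here $\theta_j=O(\delta)$ and $P=1+O(\delta)$. In coordinates $\zeta_j$ on the cover, with $z_j=\zeta_j^{k_j}$, the Hermitian form associated to $i\partial\bar\partial\phi$ is
\[
\sum_j k_j^2\,\frac{\theta_j}{|\zeta_j|^2}\,|d\zeta_j|^2+P\,\Big|\sum_jk_j\frac{\theta_j}{\zeta_j}\,d\zeta_j\Big|^2 .
\]
By the formula for $\mu$ near $0$ and the implicit function theorem, $\lambda$ is smooth in $\zeta$, and $\theta_j/|\zeta_j|^2$ is smooth and positive. So our form extends to a K\"ahler metric on $W$.

By compactness of the models, this metric has bounded curvature, and dominates a positive multiple of the pull-back of the ball metric. As $\pi$ is proper, the metric is complete.

\subsubsection*{Step 4}
It remains to bound the curvature operator from above. We work where all $z_j\ne0$, in the holomorphic coordinates $\log z_j$. Write $\partial_p=\partial/\partial x_p$, so that $\partial/\partial t_i=\sum_pg_{ip}\partial_p$. With subscripts on $\phi$ denoting $t$-derivatives,
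\[
R_{i\bar jk\bar l}=-\phi_{ijkl}+\sum_{p,q} g^{pq}\phi_{ikq}\phi_{jlp}=-\sum_{p,q}g_{ip}g_{kq}\,\partial_p\partial_qg_{jl}.
\]
For a Hermitian matrix $\xi$, put
\[
a_{ij}=\sqrt{\theta_i\theta_j}\,\xi^{ij},\qquad A_{pj}=\sum_ig_{pi}\xi^{ij},\qquad b_p=\sum_j\theta_jA_{pj}.
\]
By \eqref{eq:hess}, the norm of $\xi$ is $(1+O(\delta))|a|$, and
\begin{equation}
\label{eq:est}
A_{pj}=\sqrt{\theta_p/\theta_j}\,\big(a_{pj}+O(\delta|a|)\big),\qquad b_p=\sqrt{\theta_p}\;O(\sqrt\delta\,|a|).
\end{equation}

We must estimate
\[
Q=-\sum R_{i\bar jk\bar l}\,\xi^{ij}\xi^{kl}=\sum(\partial_p\partial_qg_{jl})A_{pj}A_{ql}.
\]
Note that $\partial_pP=O(1)$ and $\partial_p\partial_qP=\delta_{pq}\theta_p''P^2+O(1)$. Differentiating \eqref{eq:hess} twice, and collecting the terms which contain $\theta_j''$, gives
\begin{align*}
Q={}&\sum_j\theta_j''\,(A_{jj}+Pb_j)^2
+P\Big(\sum_j\theta_j'A_{jj}\Big)^2+P\sum_{j,l}\theta_j'\theta_l'A_{jl}A_{lj}\\
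&+2\sum_{p,j}(\partial_pP)\,\theta_j'\,(A_{pj}b_j+A_{jj}b_p)+O(|b|^2).
\end{align*}
By \eqref{eq:est}, the second line is $O(\delta|a|^2)$. Up to an error of the same size, the last two terms of the first line add up to
\[
\Big(\sum_j\theta_j'a_{jj}\Big)^2+\sum_{j,l}\theta_j'\theta_l'|a_{jl}|^2\ \ge\ |a|^2/49 .
\]
Finally, with $w_j=\sum_i\theta_i\xi^{ij}$, we have
\[
A_{jj}+Pb_j=\theta_j\Big(\xi^{jj}+P(w_j+\bar w_j)+P^2\sum_{i,l}\theta_i\theta_l\xi^{il}\Big).
\]
This number is real, so the first sum in $Q$ is non-negative.

For $\delta$ small, we conclude that $Q\ge|\xi|^2/100$. By continuity, the same bound holds on all of $W$.
\end{proof}

\section{A group with no large K\"ahler model}
\label{sect:group}

Set $\Gamma=\pi_1(W)$. By Proposition \ref{prop:metric}, the manifold $W$ is aspherical, so $\Gamma$ is torsion-free. We now verify the three assertions of Theorem \ref{thm:group}.

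\subsection{The compact core}
Let $Y=\pi^{-1}(S)$. This is a connected projective surface, finite over $S$. It is smooth over the points lying on at most two of the $D_j$, because $S$ is transverse to the $D_j$ and to their pairwise intersections.

At a triple point, \eqref{eq:sum} shows that $S$ has equation $z_1+z_2+z_3=0$, where $z_j=0$ defines $D_j$. So $Y$ has there the singularity
\begin{equation}
\label{eq:e12}
\zeta_1^2+\zeta_2^3+\zeta_3^7=0 .
\end{equation}
There is at least one such point, over the origin. Note that $Y$ is normal, and hence irreducible.

The function $f=\sinh^2d(\cdot,\B^2)$ descends to a proper real analytic function on $M$. In ball coordinates centered at a point of $\B^2$, it equals $|u|^2/(1-|z|^2)$, where $u$ is a linear form. In particular, $\log f$ is strictly plurisubharmonic on $M\setminus S$.

\begin{lemma}
\label{lem:core}
The inclusion $Y\subset W$ is a homotopy equivalence.
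\end{lemma}

\begin{proof}
Let $p\in\B^3\setminus\B^2$. Let $N$ be the intersection of the hyperplanes $H_v$ through $p$, with $N=\B^3$ if there are none. By \S\ref{subsec:orth}, $N$ meets $\B^2$. Centering the coordinates at a point of $N\cap\B^2$, we see that $f$ has positive derivative at $p$ in the radial direction, which is tangent to $N$.

At the points over $p$, the image of $d\pi$ is $T_pN$. Hence the proper real analytic function $f\circ\pi$ has no critical points outside its zero set $Y$. By \L ojasiewicz \cite{Lo}, its negative gradient flow deformation retracts $W$ onto $Y$.
\end{proof}

\subsection{Proof of parts \eqref{g1} and \eqref{g2}}
The singularity \eqref{eq:e12} has a resolution whose exceptional set is a tree of four smooth rational curves. Let $X\to Y$ be the corresponding projective resolution. It replaces contractible neighborhoods of the singular points by simply connected ones. By van Kampen's theorem, $\pi_1(X)=\pi_1(Y)=\Gamma$. This proves \eqref{g1}.

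Next, near each singular point, replace \eqref{eq:e12} by $\zeta_1^2+\zeta_2^3+\zeta_3^7=\tau\chi$, where $\chi$ is a cutoff function equal to $1$ near that point. For small $\tau\neq0$, we obtain a closed smooth $4$-manifold $Y_\tau\subset W$. It is complex where $\chi$ is locally constant, and $C^1$-close to $Y$ elsewhere. Hence it is symplectic, and its symplectic form is aspherical because $\pi_2(W)=0$.

Topologically, $Y_\tau$ is obtained from $Y$ by replacing cones with Milnor fibers, and these are simply connected \cite{Mi68}. Thus $\pi_1(Y_\tau)=\Gamma$, which proves \eqref{g2}.

\subsection{Rigidity}
We use three known results on harmonic maps from a compact K\"ahler manifold $Z$.
\begin{itemize}
\item An isometric action of $\pi_1(Z)$ on a Hadamard manifold of pinched negative curvature, with no fixed point at infinity, admits an equivariant harmonic map (Labourie \cite{La}).
\item A harmonic map from $Z$ to a strongly negatively curved K\"ahler manifold, of real rank at least four somewhere, is holomorphic or antiholomorphic (Siu \cite[Theorem 1]{Si}, where only compactness of the source is used).
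\item A harmonic map from $Z$ to a compact ball quotient is holomorphic or antiholomorphic if its real rank exceeds two somewhere. Otherwise, it factors through a circle or a compact Riemann surface (Carlson--Toledo \cite[\S7]{CT}).
\end{itemize}

\begin{lemma}
\label{lem:rigid}
Let $Z$ be a compact K\"ahler manifold, and let $\iota\colon\pi_1(Z)\to\Gamma$ be an isomorphism onto a subgroup of finite index. Then $\iota$ is induced by a surjective map $Z\to Y$ which is holomorphic or antiholomorphic.
\end{lemma}

\begin{proof}
Let $Y'\to Y$ be the finite cover corresponding to the image of $\iota$. By Lemma \ref{lem:core}, it is a classifying space for $\pi_1(Z)$. The map $Y'\to S$ has positive degree. Hence the homomorphism $\pi_1(Z)\to\pi_1(S)$ has finite-index image, and is non-zero on $H^4(-,\R)$. In particular, it factors neither through $\Z$ nor through a surface group.

The harmonic map $F\colon Z\to S$ inducing this homomorphism is therefore holomorphic or antiholomorphic, and surjective. Since $Z$ is K\"ahler, $F^*$ is non-zero on $H^4(S,\R)$.

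In pinched negative curvature, a discrete group fixing a point at infinity is virtually nilpotent \cite{Bo}, and $\pi_1(Z)$ is not. So there is a harmonic map $g\colon Z\to W$ inducing $\iota$. Its composite with $W\to M\to S$ is homotopic to $F$. Thus $g$ has real rank at least four somewhere. Replacing $Z$ by its conjugate if necessary, we may assume that $g$ is holomorphic.

Suppose $f\circ\pi\circ g$ is not identically zero. Its logarithm is then plurisubharmonic on $Z$, and hence constant. Since $\log f$ is strictly plurisubharmonic, $\pi\circ g$ is constant, which is absurd. Therefore $g(Z)\subset Y$. Equality holds because $g$ has complex rank two and $Y$ is irreducible.
\end{proof}

\subsection{Proof of part \eqref{g3}}
Suppose $Z$ has large fundamental group. This property is preserved by finite covers and by conjugation. By Lemma \ref{lem:rigid}, we may thus assume there is a surjective holomorphic map $g\colon Z\to Y$ which is injective on $\pi_1$. Each loop in a fiber of $g$ is then null-homotopic in $Z$. By largeness, $g$ is finite.

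Let $y\in Y$ be a singular point, and let $x\in g^{-1}(y)$. Choose a conical neighborhood $V$ of $y$, and a coordinate ball $B\subset g^{-1}(V)$ about $x$ containing no other preimage of $y$. Next, choose a smaller conical neighborhood $V'$, such that the component $U$ of $g^{-1}(V')$ through $x$ lies in $B$.

The map $U\setminus\{x\}\to V'\setminus\{y\}$ is a finite branched covering of connected complex manifolds. So the image of
\[
\pi_1(U\setminus\{x\})\to\pi_1(V'\setminus\{y\})\cong\pi_1(V\setminus\{y\})
\]
has finite index. But this homomorphism factors through $\pi_1(B\setminus\{x\})=1$. Hence the link of \eqref{eq:e12} has finite fundamental group.

That link is the Brieskorn sphere $\Sigma(2,3,7)$, whose fundamental group maps onto the infinite triangle group of type $(2,3,7)$; see \cite{Mi75}. This contradiction completes the proof of Theorem \ref{thm:group}. \qed

\begin{remark}
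The obstruction disappears after multiplying by $\Z^2$. Let $X$ be the resolution of $Y$, and let $A$ be an elliptic curve. By the dimension count in \S\ref{subsec:slice}, a general very ample divisor $Z\subset X\times A$ is finite over the aspherical manifold $S\times A$. The pull-back of an ample class is then ample and aspherical. So $\Gamma\times\Z^2$ is the fundamental group of a projective surface with an aspherical K\"ahler form, although $\Gamma$ is not.
\end{remark}

\end{document}
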